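\documentclass[a4paper,12pt]{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newcommand\KK{{\mathbb K}}
\newcommand\RR{{\mathbb R}}
\DeclareMathOperator\conv{conv}
\DeclareMathOperator\Sym{Sym}
\DeclareMathOperator\val{val}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\title{Greedy words and permutahedral subdivisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give short elementary proofs of the two main theorems of Joswig, Loho, Luber and Olarte, on subdivisions of the regular permutahedron into generalized permutahedra and into Bruhat interval polytopes.
  Both proofs view a cell as the set of outputs of a greedy algorithm.
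\end{abstract}

\maketitle

\section{Introduction}

A subdivision of a polytope in $\RR^n$ is \emph{permutahedral} if each of its edges has a direction of the form $e_i-e_j$.
In other words, the cells are generalized permutahedra in the sense of Postnikov~\cite{Postnikov}.
Joswig, Loho, Luber and Olarte~\cite{JLLO} proved two theorems about height functions on the regular permutahedron.
The first says that the $2$-faces decide whether the induced subdivision is permutahedral.
The second says that the cells are Bruhat interval polytopes exactly when the heights come from a totally positive flag, and that the $2$-faces decide this, too.

The known proofs draw on a substantial amount of theory.
In~\cite{JLLO} the first theorem is reduced, by a homotopy argument and an analysis of Pl\"ucker relations, to the work of Brandt, Eur and Zhang~\cite{BEZ} on valuated flag matroids.
The second theorem also needs the equality of the positive Dressian and the positive tropical Grassmannian~\cite{ALS,SW}, and the moment polytopes of the cells of the totally nonnegative flag variety~\cite{KW}.
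Boretsky~\cite{Boretsky} obtained the realizability statement from the Marsh--Rietsch parametrization.
Boretsky, Eur and Williams~\cite{BEW} extended the second theorem to flag positroids of consecutive ranks; there, too, Bruhat intervals enter through the nonnegative flag variety.
Recently Boretsky, Dykes and Kamnitzer~\cite{BDK} reproved the ingredient from~\cite{BEZ} in the positive case, while quoting the result on Bruhat intervals.

Here we prove both theorems in full, without any of these results and without matroid theory.
The conditions on the $2$-faces imply that the vertices of a cell are the possible outputs of a greedy algorithm.
Two runs of that algorithm can only separate at a tie between two letters $i$ and $j$, and this forces the edge direction $e_i-e_j$ (Theorem~\ref{thm:skeleton}).
In the positive case an induction on the first and the last letter shows that the outputs form a Bruhat interval, and a realizing matrix can be written down entry by entry (Theorem~\ref{thm:positive}).
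Apart from basic facts on polytopes and permutations, we use only the tableau criterion for the Bruhat order and the three-term identity for minors.

Two of the tools are old, and we include their short proofs.
The optimality of the greedy algorithm (Proposition~\ref{prop:greedy}) is due to Dress and Terhalle~\cite{DT}; see also the survey~\cite{PaesLeme}.
The recursion from intervals to arbitrary sets (Proposition~\ref{prop:realize}) goes back to Berenstein, Fomin and Zelevinsky~\cite{BFZ}; see also~\cite[\S2]{DKK}, and~\cite{Boretsky} for its use in realizing tropical flags.
Our contribution is the reduction of the two theorems to these tools, together with the direct argument for Bruhat intervals (Proposition~\ref{prop:interval}).

\section{Words and the regular permutahedron}

A \emph{word} is an ordering $a=a_1\dots a_n$ of the letters in $[n]$.
We write $a[d]=\{a_1,\dots,a_d\}$, and we abbreviate $S\cup\{i,j\}$ as $Sij$.
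With $e_S=\sum_{i\in S}e_i$, the points
\[
  \pi(a)=e_{a[1]}+\dots+e_{a[n]}
\]
are the vertices of the regular permutahedron $\Pi_n$, and we identify words with vertices in this way.
Two vertices differ by a nonzero multiple of $e_i-e_j$ if and only if the words differ by exchanging the letters $i$ and $j$.
A $2$-face is an orbit of words under the exchanges of the positions $r,r+1$ and of the positions $s,s+1$, for some $r<s$.
It is a regular hexagon if $s=r+1$, and a square otherwise.

Let $w$ be a real \emph{height function} on the vertices.
The \emph{cells} of the subdivision induced by $w$ are the convex hulls of the sets of minimizers of $w(a)+\langle x,\pi(a)\rangle$, for $x\in\RR^n$.
So cells of all dimensions are included.
The cells inside a face of $\Pi_n$ form the subdivision induced by the restriction of $w$ to that face.

An \emph{upward step} exchanges two letters of a word, not necessarily adjacent, which stand in increasing order.
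In the \emph{Bruhat order} we have $a\le b$ if a sequence of upward steps leads from $a$ to $b$.
By the tableau criterion~\cite[Theorem~2.1.5]{BB}, this is equivalent to
\begin{equation}\label{eq:tableau}
  \bigl|a[d]\cap[\ell,n]\bigr|\le\bigl|b[d]\cap[\ell,n]\bigr|\qquad\text{for all } d,\ell\in[n]\;.
\end{equation}
A \emph{Bruhat interval polytope} is the convex hull of an interval in this order.
Reversing the alphabet reverses the order, and so does reading the words backwards.
In~\cite{JLLO} it is the coordinate vector $\pi(a)$ which is read as an element of $\Sym(n)$, namely $i\mapsto n+1-a^{-1}(i)$.
This also just reverses the order, so it affects none of the statements below.

We label the vertices of a $2$-face cyclically as $q_1,q_2,\dots$ and consider the following conditions from~\cite{JLLO}.
\begin{enumerate}[leftmargin=5.5em]
  \item[(SQR)] On every square, $w(q_1)+w(q_3)=w(q_2)+w(q_4)$.
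  \item[(HXE)] On every hexagon, $w(q_1)+w(q_3)+w(q_5)=w(q_2)+w(q_4)+w(q_6)$.
  \item[(HXM)] On every hexagon, the maximum of the \emph{diagonal sums} $D_r=w(q_r)+w(q_{r+3})$, for $r=1,2,3$, is attained at least twice.
  \item[(HXM+)] On every hexagon, $D_1=\max(D_2,D_3)$, where $q_1$ and $q_4$ are its least and its greatest vertex in the Bruhat order.
\end{enumerate}

\section{Set functions and greedy words}

\subsection{Compression}
We view a function $p\colon 2^{[n]}\to\RR$ as the sequence of its restrictions to the $d$-sets, for $d\in[n]$.
Its \emph{compression}, as in~\cite{JLLO}, assigns to a point $z$ the minimum of $\sum_d p(Y_d)$ over all decompositions $z=\sum_d e_{Y_d}$ with $|Y_d|=d$.
For $z=\pi(a)$ the only decomposition is $Y_d=a[d]$, since $a[d]$ is the unique $d$-set $Y$ maximizing $\langle z,e_Y\rangle$.
Thus, on the vertices, the compression is the height function
\[
  w_p(a)=p(a[1])+\dots+p(a[n])\;.
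\]
The next lemma replaces the homotopy argument of~\cite{JLLO} by a triangular elimination, of the kind familiar from descent bases~\cite{GS}.

\begin{lemma}\label{lem:compression}
  A height function $w$ satisfies \textup{(SQR)} and \textup{(HXE)} if and only if $w=w_p$ for some $p\colon 2^{[n]}\to\RR$.
\end{lemma}
\begin{proof}
  The two conditions say that the alternating sum of $w$ around each $2$-face vanishes.
  For $S\neq\emptyset$ let $\chi_S$ be the indicator function of the words with $a[\,|S|\,]=S$, so that $w_p=\sum_S p(S)\chi_S$.
  On a $2$-face given by $r<s$, one of $r,s$ differs from $|S|$.
  The corresponding exchange preserves $\chi_S$ and pairs up vertices of opposite signs.
  So each $\chi_S$ satisfies the conditions, and hence so does $w_p$.

  Conversely, let $w\ne0$ satisfy the conditions, and let $a$ be the lexicographically first word with $w(a)\neq0$.
  If $a$ had two descents, $a_r>a_{r+1}$ and $a_s>a_{s+1}$, then it would be the lexicographically last vertex of a $2$-face, and the alternating sum would give $w(a)=0$.
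  So $a_1\dots a_d$ and $a_{d+1}\dots a_n$ are both increasing for some $d\in[n]$.
  This means that $a$ is the first word in the support of $\chi_{a[d]}$.
  Now $w-w(a)\chi_{a[d]}$ satisfies the conditions and vanishes on $a$ and on all earlier words.
  Repeating this, we reach the zero function.
\end{proof}

Consider a hexagon in which the letters $i<j<k$ are permuted, and let $S$ be the set of letters in front of them.
Opposite vertices have the same one of $i,j,k$ in the middle.
For the middle letter $j$, the diagonal sum of $w_p$ is
\[
  C+p(Si)+p(Sij)+p(Sk)+p(Sjk)=C'-\bigl(p(Sj)+p(Sik)\bigr)\;.
\]
The analogous formulas hold for the middle letters $i$ and $k$, with the same $C$ and $C'$.
Hence $w_p$ satisfies (HXM) if and only if, for all $S$ and all distinct $i,j,k\notin S$,
\begin{equation}\label{eq:tir}\tag{3TIR}
  p(Si)+p(Sjk)\ge\min\bigl(p(Sj)+p(Sik),\;p(Sk)+p(Sij)\bigr)\;.
\end{equation}
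The least and the greatest vertex carry $ijk$ and $kji$.
So $w_p$ satisfies (HXM+) if and only if, for all $S$ and all $i<j<k$ outside $S$,
\begin{equation}\label{eq:tir+}\tag{3TIR+}
  p(Sj)+p(Sik)=\min\bigl(p(Si)+p(Sjk),\;p(Sk)+p(Sij)\bigr)\;.
\end{equation}
These are the three-term tropical incidence relations and their positive strengthening.
Both pass from $p$ to the \emph{contraction} $p/k\colon S\mapsto p(Sk)$, on the alphabet $[n]\setminus k$, and to the \emph{translate} $p_x\colon S\mapsto p(S)+\langle x,e_S\rangle$.
We write $M(p)$ for the set of words minimizing $w_p$.
Since $w_{p_x}(a)=w_p(a)+\langle x,\pi(a)\rangle$, the cells induced by $w_p$ are the polytopes $\conv M(p_x)$.

\subsection{Incidence relations imply greedy optimality}
A word $a$ is \emph{greedy} for $p$ if, for each $d$, the letter $a_d$ minimizes $p(a[d-1]\cup j)$ among all $j\notin a[d-1]$.

\begin{proposition}[Dress and Terhalle \cite{DT}]\label{prop:greedy}
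  Let $p$ satisfy \eqref{eq:tir}.
  If $a$ is greedy, then $a[d]$ minimizes $p$ among all $d$-sets, for every $d$.
  Consequently, $M(p)$ is the set of greedy words.
\end{proposition}
\begin{proof}
  We first show that for $B\ne\emptyset$ and $i\notin B$ there is some $j\in B$ with
  \begin{equation}\label{eq:exchange}
    p(Bi\setminus j)-p(B)\le p(i)-p(j)\;.
  \end{equation}
  This is trivial for $|B|=1$.
  Otherwise, choose $k\in B$ minimizing $p(ik)-p(k)$.
  Induction on $|B|$, applied to $p/k$ and $B\setminus k$, gives $j\in B\setminus k$ with
  \[
    p(Bi\setminus j)-p(B)\le p(ik)-p(jk)\;.
  \]
  By the choice of $k$ we have $p(j)+p(ik)\le p(k)+p(ij)$.
  So \eqref{eq:tir} with $S=\emptyset$ reads $p(ik)-p(jk)\le p(i)-p(j)$, which proves \eqref{eq:exchange}.

  Now let $a$ be greedy and $i=a_1$.
  Then the right hand side of \eqref{eq:exchange} is at most zero.
  Hence, for each $d\in[n]$, the minimum of $p$ on the $d$-sets is attained at a set containing $i$.
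  By induction on $n$, applied to $p/i$, the set $a[d]$ is optimal among the $d$-sets containing $i$.
  This proves the first claim.

  So greedy words minimize all summands of $w_p$ at once, and they lie in $M(p)$.
  As greedy words exist, every word in $M(p)$ must minimize all summands as well, and thus it is greedy.
\end{proof}

\begin{example}\label{ex:running}
  For $n=3$ let $p(23)=1$, and let $p$ vanish on all other sets.
  Then \eqref{eq:tir+} holds.
  The greedy words are $123$, $132$, $213$ and $312$.
  They have height $0$, whereas $231$ and $321$ have height $1$.
\end{example}

\section{Regular permutahedral subdivisions}

We are ready for the first of the two theorems.

\begin{theorem}[{Joswig, Loho, Luber and Olarte \cite[\S4]{JLLO}}]\label{thm:skeleton}
  For a height function $w$ on $\Pi_n$ the following are equivalent:
  \begin{enumerate}
    \item The induced subdivision of $\Pi_n$ is permutahedral.
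    \item The induced subdivision of each $2$-face is permutahedral.
    \item The conditions \textup{(SQR)}, \textup{(HXE)} and \textup{(HXM)} hold.
  \end{enumerate}
\end{theorem}
\begin{proof}
  The implication ``$(1)\rightarrow(2)$'' is clear.

  ``$(2)\rightarrow(3)$''.
  Here we argue as in~\cite{JLLO}.
  The endpoints of a diagonal of a square differ in four coordinates.
  So squares are not subdivided, which is (SQR).
  The endpoints of a short diagonal of a hexagon differ in three coordinates, and any two long diagonals cross.
  So a hexagon is either not subdivided, or it is split along one long diagonal, say $q_1q_4$.
  Subtracting an affine function affects neither (HXE) nor (HXM).
  As $q_5q_6$ is parallel to $q_1q_4$, we may thus assume that
  \begin{equation}\label{eq:normal}
    (w(q_1),\dots,w(q_6))=(0,0,0,0,h,h)\qquad\text{with } h\ge0\;.
  \end{equation}
  Then both sides of (HXE) equal $h$, and the diagonal sums are $0,h,h$.

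  ``$(3)\rightarrow(1)$''.
  By Lemma~\ref{lem:compression} we have $w=w_p$, and $p$ satisfies \eqref{eq:tir}.
  Let $a$ and $b$ be the endpoints of an edge of the subdivision, so that $M(p_x)=\{a,b\}$ for some $x$.
  At the first position where the two words differ, let $a$ have the letter $i$ and $b$ the letter $j$.
  Let $S$ be the set of letters before that position.

  Take any vector $y$ orthogonal to $\pi(a)-\pi(b)$.
  For all small $\varepsilon\geq0$ we still have $M(p_{x+\varepsilon y})=\{a,b\}$.
  By Proposition~\ref{prop:greedy} both words are greedy for $p_{x+\varepsilon y}$, whence
  \[
    p_{x+\varepsilon y}(Si)=p_{x+\varepsilon y}(Sj)\;.
  \]
  Comparing the coefficients of $\varepsilon$ gives $y_i=y_j$.
  So $\pi(a)-\pi(b)$ is parallel to $e_i-e_j$.
\end{proof}

\begin{example}
  In Example~\ref{ex:running} the hexagon is split along the diagonal from $213$ to $312$.
  These two greedy words separate in the first step, at a tie between the letters $2$ and $3$.
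  Accordingly, $\pi(213)-\pi(312)=2(e_2-e_3)$.
\end{example}

\section{Total positivity}

\subsection{Greedy words form a Bruhat interval}
In this subsection $p$ satisfies \eqref{eq:tir+}, and $M=M(p)$.
The set $M$ has a least element $u$ and a greatest element $v$ in the Bruhat order, by the following standard argument of Gel$'$fand and Serganova; cf.~\cite{BGW}.
Pick a generic vector $y$ with $y_1<\dots<y_n$.
Then $\langle y,\pi(a)\rangle$ increases with every upward step.
By Theorem~\ref{thm:skeleton}, the endpoints of each edge of $\conv M$ differ by such a step.
Every vertex of $\conv M$ lies on a $y$-increasing edge path from the $y$-minimal vertex $u$ to the $y$-maximal vertex $v$.
Hence $M\subseteq[u,v]$.

For the reverse inclusion we move a prescribed letter to the front of $u$.
The resulting word is known as a Deodhar lift~\cite{Deodhar}; what matters here is that it stays in $M$.

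\begin{lemma}\label{lem:lift}
  Let $b\ge u$ be a word whose first letter $m$ is also the first letter of some word in $M$.
  Then there is a word $u'\in M$ with first letter $m$ and $u'\le b$.
\end{lemma}
\begin{proof}
  Subtracting a constant for each $d$, we may assume that the minimum of $p$ on the $d$-sets is zero.
  By Proposition~\ref{prop:greedy}, a word $a$ then lies in $M$ if and only if $p(a[d])=0$ for all $d$.
  In particular, $p(m)=0$.
  As $u_1\le m$, we can define
  \[
    c_d=\max\{c\in u[d] \mid c\le m\}\qquad\text{and}\qquad T_d=(u[d]\setminus c_d)\cup m\;.
  \]
  Then $T_1=\{m\}$.
  Assuming $p(T_d)=0$ and $d<n$, we show that $T_d\subset T_{d+1}$ and $p(T_{d+1})=0$.
  This is clear if $m\in u[d+1]$, since then $T_{d+1}=u[d+1]$.
  Otherwise put $c=c_d$, $z=u_{d+1}$ and $S=u[d]\setminus c$.
  Then $T_d=Sm$ and $p(Sm)=p(Scz)=0$.
  There are two cases.
  \begin{itemize}
    \item If $z<m$, write $\{c,z\}=\{i,j\}$ with $i<j<m$.
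      Then $T_{d+1}=Sim$, and \eqref{eq:tir+} gives $p(Sj)+p(Sim)\le p(Sm)+p(Sij)=0$.
      So $p(Sim)=0$.
    \item If $z>m$, then $T_{d+1}=Smz$.
      By \eqref{eq:tir+} for $c<m<z$, we have $p(Smz)=0$ or $p(Scm)=0$.
      In the latter case $u_1\dots u_d\,m$ could be continued to a greedy word.
      That word would lie in $M$ but, as $m<z$, not above $u$.
      So $p(Smz)=0$.
  \end{itemize}
  Hence there is a word $u'\in M$ with $u'[d]=T_d$ for all $d$.

  It remains to check \eqref{eq:tableau} for $u'$ and $b$.
  Unless $c_d<\ell\le m$, the sets $T_d$ and $u[d]$ have equally many elements in $[\ell,n]$, and we use $u\le b$.
  For $c_d<\ell\le m$ we use $u\le b$ and $m\in b[d]$ to get
  \[
    \bigl|T_d\cap[\ell,n]\bigr|=1+\bigl|u[d]\cap[m+1,n]\bigr|\le1+\bigl|b[d]\cap[m+1,n]\bigr|\le\bigl|b[d]\cap[\ell,n]\bigr|\;.\qedhere
  \]
\end{proof}

\begin{proposition}\label{prop:interval}
  If $p$ satisfies \eqref{eq:tir+}, then $M(p)$ is the Bruhat interval $[u,v]$.
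\end{proposition}
\begin{proof}
  We use induction on $n$, the case $n=1$ being trivial.
  We claim that a word $b\in[u,v]$ lies in $M$ if it shares its first letter or its last letter with some word in $M$.

  Suppose that it shares the first letter, $m$.
  Lemma~\ref{lem:lift}, applied once as it stands and once with the alphabet reversed, gives words $u'\le b\le v'$, where $u',v'\in M$ both begin with $m$.
  By \eqref{eq:tableau}, deleting the common first letter preserves these inequalities.
  This deletion identifies the words in $M$ beginning with $m$ with $M(p/m)$, which is an interval by induction.
  So $b\in M$.
  For the last letter apply the same argument to $S\mapsto p([n]\setminus S)$.
  This function satisfies \eqref{eq:tir+}, and its minimizing words are those of $M$, read backwards.
  The claim is proved.

  Now suppose that some $b\in[u,v]$ is not in $M$, and take a sequence of upward steps from $u$ through $b$ to $v$.
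  One of the steps leaves $M$, and a later one returns to $M$.
  By the claim, each of these two steps changes both the first and the last letter.
  So it exchanges them, and the difference $a_1-a_n$ turns from negative to positive.
  But this cannot happen twice, since an upward step never decreases $a_1$ and never increases $a_n$.
\end{proof}

\subsection{Totally positive flags}
Let $\KK$ be the field of Hahn series in $t$ with real coefficients and real exponents.
It extends the real Puiseux series, so as to allow for irrational heights.
The valuation $\val$ takes the lowest exponent, and a series is \emph{positive} if the corresponding coefficient is positive.
Sums, products and quotients of positive series $f,g$ are positive, and $\val(f+g)=\min(\val f,\val g)$.

For an $n{\times}n$ matrix $A$ over $\KK$, let $\Delta_S$ be the minor in the first $|S|$ rows and the columns $S$, with $\Delta_\emptyset=1$.
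For $i<j<k$ outside $S$ we have the classical identity
\begin{equation}\label{eq:minors}
  \Delta_{Sj}\Delta_{Sik}=\Delta_{Si}\Delta_{Sjk}+\Delta_{Sk}\Delta_{Sij}\;;
\end{equation}
see, e.g., \cite[\S1]{DKK}.
A full flag of subspaces of $\KK^n$ is \emph{totally positive} if it is spanned by the initial rows of a matrix for which all $\Delta_S$ are positive.
The numbers $\val\Delta_S$, for $S\ne\emptyset$, form the \emph{valuated flag realized} by it.

\begin{proposition}\label{prop:realize}
  A function $p$ satisfies \eqref{eq:tir+} if and only if there is a matrix over $\KK$ such that $\Delta_S$ is positive with $\val\Delta_S=p(S)$ for all $S\neq\emptyset$.
\end{proposition}
\begin{proof}
  Given such a matrix, taking valuations in \eqref{eq:minors} yields \eqref{eq:tir+}.

  Conversely, we first construct an upper triangular matrix $A$ with $\Delta_I=t^{p(I)}$ for every nonempty interval $I\subseteq[n]$.
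  Choose the entries $A_{d,k}$ with $d\le k$ row by row, from left to right.
  For $I=[k-d+1,k]$ the minor $\Delta_I$ equals $A_{d,k}\,\Delta_{I\setminus k}$ plus an expression in earlier entries.
  As $\Delta_{I\setminus k}$ is already fixed and nonzero, we can solve for $A_{d,k}$.

  We show that $\Delta_T$ is positive of valuation $p(T)$ by induction on $\max T-\min T$.
  For intervals this holds by construction.
  Otherwise, let $i=\min T$ and $k=\max T$, write $T=Sik$ with $i,k\notin S$, and pick $j\notin T$ with $i<j<k$.
  The induction hypothesis applies to the five sets other than $T$ in \eqref{eq:minors}.
  Hence
  \[
    \Delta_T=(\Delta_{Si}\Delta_{Sjk}+\Delta_{Sk}\Delta_{Sij})/\Delta_{Sj}
  \]
  is positive, and its valuation is $p(T)$ by \eqref{eq:tir+}.
\end{proof}

The second theorem follows from the last two propositions.

\begin{theorem}[{Joswig, Loho, Luber and Olarte \cite[\S6]{JLLO}}]\label{thm:positive}
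  For a height function $w$ on $\Pi_n$ the following are equivalent:
  \begin{enumerate}
    \item Some totally positive flag realizes a valuated flag whose compression is $w$.
    \item Every cell of the induced subdivision is a Bruhat interval polytope.
    \item The conditions \textup{(SQR)}, \textup{(HXE)} and \textup{(HXM+)} hold.
  \end{enumerate}
\end{theorem}
\begin{proof}
  ``$(1)\leftrightarrow(3)$''.
  By Lemma~\ref{lem:compression} and the computation after it, (3) says that $w=w_p$ for some $p$ satisfying \eqref{eq:tir+}.
  By Proposition~\ref{prop:realize}, so does (1).

  ``$(3)\rightarrow(2)$''.
  Every cell is of the form $\conv M(p_x)$, and $p_x$ satisfies \eqref{eq:tir+}.
  So Proposition~\ref{prop:interval} applies.

  ``$(2)\rightarrow(3)$''.
  The endpoints of any edge of the subdivision form a two-element Bruhat interval, so they differ by one upward step.
  Thus the subdivision is permutahedral, and Theorem~\ref{thm:skeleton} gives (SQR) and (HXE).
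  Suppose that (HXM+) fails on some hexagon.
  In the normal form \eqref{eq:normal} this means that $h>0$ and that the diagonal $q_1q_4$ joins the least and the greatest vertex.
  That diagonal is then a cell.
  Yet its endpoints do not form an interval, as the other four vertices lie between them.
\end{proof}

It makes no difference to require (2) for the maximal cells only, since every face of a Bruhat interval polytope is again one~\cite{TW}.
This fact was not used above.

\begin{example}
  For the function of Example~\ref{ex:running}, the two maximal cells come from the intervals $[123,312]$ and $[213,321]$.
  The proof of Proposition~\ref{prop:realize} produces
  \[
    A=\begin{bmatrix}1&1&1\\0&1&1+t\\0&0&1\end{bmatrix}.
  \]
  The only minor $\Delta_S$ which was not prescribed is $\Delta_{13}=1+t$, and it is positive of valuation $p(13)=0$.
\end{example}

\section{Concluding remarks}

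As in the two theorems of~\cite{JLLO}, all our heights are finite.
We used this when subtracting values of $p$ in Proposition~\ref{prop:greedy} and when dividing by minors in Proposition~\ref{prop:realize}.
The results of~\cite{Boretsky,BEW} also allow the value $\infty$, and we have not reproved those extensions.

\begin{question}
  Is there an equally direct treatment of the subdivisions of an arbitrary Bruhat interval polytope?
\end{question}

The subdivisions of Mirkovi\'c--Vilonen polytopes in~\cite{BDK} motivate the search for a version of Theorem~\ref{thm:positive} for other root systems.
The definition of a greedy word has an obvious analog there: one picks a weight from the orbit of each fundamental weight in turn, so that all chosen weights lie in a common chamber.

\begin{question}
  Do the tropical Pl\"ucker relations of the other finite types make this greedy algorithm optimal, and do its outputs form a Bruhat interval?
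\end{question}

\end{document}
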